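# Prescribing $p$-exponents: a short proof by a single infimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-exponents measure the regularity of a function at a point through its local $L^p$ averages, and they remain meaningful for unbounded functions. Jaffard, Melot, Leonarduzzi, Wendt, Abry, Roux and Torres characterized their possible dependence on $p$ by three conditions: a lower bound, monotonicity, and concavity in $1/p$. A shorter proof of this characterization is given here. First, the three conditions are derived from Hölder's inequality. Second, any profile satisfying them is realized by a step function whose heights are given by one infimum. The upper estimate for its averages holds by definition, and the lower estimate comes from a single step. The same computation covers every dimension, every $p$, infinite exponents, and profiles that jump at the critical value of $p$.

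## 1. Introduction

**Context: pointwise regularity in $L^p$.** The Hölder exponent describes only locally bounded functions. Calderón and Zygmund [1] replaced uniform polynomial approximation near a point by approximation in $L^p$ mean. The resulting $p$-exponent $h_p(x_0)$, which may be negative, was studied with wavelets in [2] and has become a tool of multifractal analysis (cf., e.g., [3, 4, 5]). A singularity thus carries a whole profile $p\mapsto h_p(x_0)$. Theorem 1 of [3] determines which profiles occur.

**Limitation: assembling affine profiles.** The substantial part of that theorem is the construction of a function with a prescribed profile. The only earlier proof known to us is in [3, Appendix B], and is written in dimension one. It expresses the profile as the infimum of a sequence of affine functions of $1/p$. Each of them receives infinitely many scales, through the factorization of integers as $2^n(2k+1)$. The exponent is then computed for a dense set of values of $p$, and the remaining values are reached by continuity. An induction shows that subtracting a polynomial brings no improvement.

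An infimum of affine functions is upper semicontinuous. As written, that argument therefore does not reach profiles with a jump at the critical value of $p$, although the theorem includes them.

**Goals, contributions and outline.** We give each step of our function the largest height compatible with all the desired $L^p$ bounds, and then insert a summable weight. One two-sided estimate follows, valid for each $p$ at every dyadic scale. No enumeration of affine functions, allocation of scales, density argument or induction is needed.

Several ingredients are borrowed. The use of Hölder's inequality for the three conditions is that of [3] (see also [4]). So are the ideas of placing thin sets at dyadic distances from the point, damping them by inverse squares, and leaving gaps that control polynomials. The infimum we use is a Legendre transform. It is the reciprocal of the fundamental function of a grand Lebesgue space, cf. [6, Eq. (1.3)], and testing it against a supporting line is familiar from Cramér's theorem [7]. Our contribution is to use it to prescribe $p$-exponents.

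Section 2 recalls the definitions and states the theorem. Section 3 presents the construction and two examples. The proofs, which rely on none of the cited results, are in Appendices A and B.

## 2. Pointwise regularity exponents

### 2.1. Local averages and $p$-exponents

By translation, we take $x_0=0$ throughout. Let $B_a$ be the open ball of $\mathbb R^d$ with center $0$ and radius $a$, and set

$$M_p(f,a)=\left(\frac1{|B_a|}\int_{B_a}|f|^p\right)^{1/p},\qquad 1\le p<\infty .$$

For $p=\infty$, $M_\infty(f,a)$ is the essential supremum of $|f|$ on $B_a$, and $1/\infty=0$. All $O(\cdot)$ estimates refer to $a\to0$.

**Definition 1.** Let $X$ belong to $L^p$ near $0$. Its $p$-exponent at $0$ is

$$h_p(0)=\sup\{\alpha\in\mathbb R:\ M_p(X-P,a)=O(a^\alpha)\ \text{for some polynomial }P\}.$$

This is the usual exponent. The customary requirement $\deg P<\alpha$ changes nothing, because monomials of degree at least $\alpha$ are $O(a^\alpha)$ on $B_a$ and can be deleted. The value $\alpha=-d/p$ is always admissible, with $P=0$.

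### 2.2. Characterization of the profiles

**Theorem 1** (cf. [3, Theorem 1]). *Let $X\in L^1_{loc}(\mathbb R^d)$. Let $I$ be the interval of those $p\in[1,\infty]$ for which $X$ belongs to $L^p$ near $0$, and let $p_0(0)=\sup I$. The function $p\mapsto h_p(0)$, defined on $I$, satisfies the following conditions:*

1. *Its values lie in $[-d/p_0(0),+\infty]$.*
2. *It is nonincreasing.*
3. *It is a concave function of $1/p$.*

*Conversely, let $p_0\in(1,\infty]$, and let $\phi:[1,p_0]\to[-d/p_0,+\infty]$ be nonincreasing and concave in $1/p$. Then there exists $X\in L^{p_0}(\mathbb R^d)$ such that $p_0(0)=p_0$ and*

$$h_p(0)=\phi(p)\qquad\text{for all }p\in[1,p_0].$$

The direct part is proved in Appendix A and the converse in Appendix B. Two remarks are in order.

First, $\phi$ is not assumed to be finite or continuous. For extended values, concavity means the usual inequality with weights in $(0,1)$.

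Second, the case $p_0=\infty$ and the equality $p_0(0)=p_0$ are small additions to the converse as stated in [3].

## 3. A function with prescribed $p$-exponents

### 3.1. Construction

Let $\phi$ be as in Theorem 1. Put $s_0=1/p_0$, $J=[s_0,1]$ and $\rho(s)=\phi(1/s)$. On $J$, the function $\rho$ is concave, nondecreasing, and at least $-ds_0$.

**Truncated profile.** For $n\ge1$, cut $\rho$ by a line of slope $n$:

$$\rho_n=\min(\rho,\ell_n),\qquad \ell_n(s)=\min\{\rho(s_0),n\}+n(s-s_0). \tag{1}$$

This is a variant of the standard Lipschitz regularization. If $\rho$ is finite and Lipschitz, then $\rho_n=\rho$ for large $n$.

**Steps.** Consider the half-shells

$$A_n=\{x\in\mathbb R^d:\ x_1>0,\ 2^{-n-1}\le|x|<2^{-n}\},\qquad n\ge1 .$$

Partition $A_n$, for instance by concentric spheres, into sets $E_{n,k}$, $k\ge1$, of measure $|E_{n,k}|=2^{-k}|A_n|$.

**Heights.** A step of height $c$ on $E_{n,k}$ has $L^{1/t}$ mean $c\,2^{-kt}$ on $A_n$. We want this mean to be at most $2^{-n\rho_n(t)}$ for every $t\in J$. Taking the largest such $c$ leads to

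$$\boxed{\;X=\sum_{n,k\ge1}\frac{c_{n,k}}{n^2k^2}\,\mathbf 1_{E_{n,k}},\qquad c_{n,k}=\inf_{t\in J}2^{\,kt-n\rho_n(t)}.\;} \tag{2}$$

The converse in Theorem 1 rests on the following estimate, proved in Appendix B.

**Proposition 1.** *For every $p\in[1,p_0]$ and every integer $N\ge1$,*

$$\frac{1}{32N^6}\,2^{-N\rho_N(1/p)}\ \le\ M_p(X,2^{-N})\ \le\ 3\cdot2^{-N\rho_N(1/p)}. \tag{3}$$

### 3.2. Reference examples

**Example 1: Affine profile.** Let $d=1$ and $\rho(s)=\alpha+(\gamma-1)s$, with $\gamma\ge2$ an integer and $\rho(s_0)\ge -s_0$. For large $n$, the step $k=(\gamma-1)n$ has width $2^{-\gamma n-1}$, and $c_{n,k}=2^{-\alpha n}$. Up to the weight and a factor $2$ in width, this is a tooth of the lacunary comb of [3].

**Example 2: Jump at the critical index.** Let $\phi=1$ on $[1,p_0)$ and $\phi(p_0)=0$. Then $\rho_n(s)=\min\{1,n(s-s_0)\}$, and the step $k=n^2$ has $c_{n,k}=2^{n^2s_0}$. Its $L^{1/s}$ mean on $A_n$ is $n^{-6}2^{-n^2(s-s_0)}$. For $p<p_0$, this is smaller than every power of the radius $2^{-n}$. For $p=p_0$, it equals $n^{-6}$, which produces the jump.

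## 4. Conclusions and perspectives

The characterization of $p$-exponent profiles reduces to Hölder's inequality in one direction and to formula (2) in the other. For the function (2), the ratio $\log M_p(X,a)/\log a$ has a true limit as $a\to0$, so the prescribed behavior is present at all small scales. The construction concerns one point. It does not address the joint dependence of $h_p(x_0)$ on $x_0$ and $p$, a question raised in [3].

## Appendix A. Proof of the three conditions (first part of Theorem 1)

Both parts of the theorem use the following standard fact. Let $H=\{x:x_1<0\}$.

**Lemma 1.** *For every polynomial $P$, there is a constant $C$ such that $M_\infty(P,a)\le C\,M_1(P\mathbf 1_H,a)$ for all $a>0$.*

**Proof:** The maps $Q\mapsto M_\infty(Q,1)$ and $Q\mapsto M_1(Q\mathbf 1_H,1)$ are norms on the finite-dimensional space of polynomials of degree at most $\deg P$. They are therefore equivalent. Apply this to $Q(x)=P(ax)$. ∎

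**Conditions 1 and 2.** For $p\le q$ in $I$, Hölder's inequality gives $M_p\le M_q$. Hence $h_p(0)\ge h_q(0)\ge-d/q$. This proves Condition 2, and taking the supremum over $q$ gives Condition 1.

**Condition 3.** Let $p,q\in I$, $0<\theta<1$ and $1/r=\theta/p+(1-\theta)/q$. Take real numbers $\alpha<h_p(0)$ and $\beta<h_q(0)$, and polynomials $P,Q$ such that

$$M_p(X-P,a)=O(a^\alpha),\qquad M_q(X-Q,a)=O(a^\beta).$$

By symmetry, assume $\alpha\le\beta$. Then $M_1(P-Q,a)=O(a^\alpha)$, so Lemma 1 gives $M_\infty(P-Q,a)=O(a^\alpha)$. Thus $M_p(X-Q,a)=O(a^\alpha)$ as well. By Hölder's inequality,

$$M_r(X-Q,a)\le M_p(X-Q,a)^\theta\,M_q(X-Q,a)^{1-\theta}=O\big(a^{\theta\alpha+(1-\theta)\beta}\big).$$

Letting $\alpha\uparrow h_p(0)$ and $\beta\uparrow h_q(0)$ yields $h_r(0)\ge\theta h_p(0)+(1-\theta)h_q(0)$. ∎

## Appendix B. Proof of the converse (second part of Theorem 1)

**Lemma 2.** *The functions $\rho_n$ are finite, concave, nondecreasing and at least $-ds_0$, and $\rho_n\uparrow\rho$ pointwise on $J$. For each $n$ and each $s\in J$, there is $\lambda\in[0,n]$ such that*

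$$\rho_n(t)\le\rho_n(s)+\lambda(t-s)\qquad\text{for all }t\in J. \tag{4}$$

**Proof:** Both $\rho$ and $\ell_n$ are concave, nondecreasing and at least $-ds_0$, and $\ell_n$ is finite. Their minimum therefore has these four properties. As $n$ grows, $\ell_n$ increases to $\rho(s_0)$ at $s_0$ and to $+\infty$ elsewhere on $J$. Hence $\rho_n\uparrow\rho$.

We have $\rho_n\le\ell_n$, with equality at $s_0$. This is (4) for $s=s_0$, with $\lambda=n$. For $s>s_0$, take for $\lambda$ the left derivative of $\rho_n$ at $s$. It is nonnegative, and it is at most the slope of the chord over $[s_0,s]$, which is at most $n$. Concavity gives (4). ∎

**Proof of Proposition 1:** Put $s=1/p$. The steps contained in $B_{2^{-N}}$ are those with $n\ge N$, and the others do not meet this ball. With $\kappa=(1-2^{-d})/2\in[1/4,1/2)$, we have

$$M_p(\mathbf 1_{E_{n,k}},2^{-N})=\big(\kappa\,2^{-k-d(n-N)}\big)^s,\qquad n\ge N. \tag{5}$$

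*Upper bound.* Choose $t=s$ in (2). Since $\rho_n(s)\ge\rho_N(s)\ge-ds$ for $n\ge N$, (5) gives

$$c_{n,k}\,M_p(\mathbf 1_{E_{n,k}},2^{-N})\le2^{-n\rho_N(s)-(n-N)ds}\le2^{-N\rho_N(s)}.$$

The triangle inequality concludes, because $\sum_{n,k\ge1}(nk)^{-2}=(\pi^2/6)^2<3$.

*Lower bound.* Take $\lambda$ from (4) with $n=N$, and let $k=\lfloor N\lambda\rfloor+1$. Then $1\le k\le2N^2$ and $0<k-N\lambda\le1$. For all $t\in J$,

$$kt-N\rho_N(t)\ \ge\ ks-N\rho_N(s)+(k-N\lambda)(t-s)\ \ge\ ks-N\rho_N(s)-1 .$$

Thus $c_{N,k}\ge\frac12\,2^{ks-N\rho_N(s)}$. Keeping only this step of $X$, we obtain

$$M_p(X,2^{-N})\ge\frac{c_{N,k}}{N^2k^2}\,(\kappa2^{-k})^s\ge\frac{2^{-N\rho_N(s)}}{8N^2k^2}\ge\frac{2^{-N\rho_N(s)}}{32N^6}.\qquad ∎$$

**Computation of the exponents.** The function $X$ vanishes outside $B_{1/2}$, so (3) with $N=1$ shows that $X\in L^{p_0}(\mathbb R^d)$. Fix $p\in[1,p_0]$. For $2^{-N-1}\le a\le2^{-N}$,

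$$2^{-d}M_p(X,2^{-N-1})\le M_p(X,a)\le2^dM_p(X,2^{-N}).$$

Since $\rho_N(1/p)\to\phi(p)$, (3) implies, whether $\phi(p)$ is finite or not, that

$$\lim_{a\to0}\frac{\log M_p(X,a)}{\log a}=\phi(p). \tag{6}$$

Moreover, $X$ vanishes on $H$. For any polynomial $P$, Lemma 1 therefore gives

$$M_\infty(P,a)\le C\,M_1\big((X-P)\mathbf 1_H,a\big)\le C\,M_p(X-P,a).$$

Hence $M_p(X,a)\le(1+C)\,M_p(X-P,a)$, and the choice $P=0$ suffices in Definition 1. By (6), $h_p(0)=\phi(p)$.

**The critical index.** It remains to check that $p_0(0)=p_0$ when $p_0<\infty$. Fix $n\ge1$ and a finite $q>p_0$. Since $\rho_n$ is nondecreasing, $c_{n,k}\ge2^{ks_0-n\rho_n(1)}$. With a constant $C'>0$ independent of $k$, this yields

$$\int_{E_{n,k}}X^q\ \ge\ C'\,k^{-2q}\,2^{k(q/p_0-1)}\longrightarrow\infty\qquad(k\to\infty).$$

So $X\notin L^q(A_n)$ for every $n$, and $X$ belongs to $L^q$ on no neighborhood of $0$. This completes the proof of Theorem 1. ∎
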